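\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}

\title{On the Chan--Chua formulas for sums of squares and Riemann sums over Farey intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Tasaka's theorem, conjectured by Chan and Chua, on sums of $8s$ squares and of $8s$ triangular numbers. The products of Eisenstein series in these formulas are shown to be linearly independent by reading their Fourier coefficients as Riemann sums of an explicit function on $[0,1]$. A dimension count does the rest.
\end{abstract}

\section{Introduction}

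Write $r_s(n)$ for the number of ways to express $n$ as an ordered sum of $s$ squares $m^2$ $(m\in\Z)$, and $t_s(n)$ for the same count with triangular numbers $m(m+1)/2$ $(m\geq0)$. Jacobi and Legendre expressed $r_8(n)$ and $t_8(n)$ as divisor sums. Chan and Chua \cite{cc} conjectured that convolutions of two divisor sums suffice for all $r_{8s}(n)$ and $t_{8s}(n)$ with $s\geq2$ (see \cite{ck} for the background), and Tasaka \cite{t} proved this. The purpose of this paper is to give a simpler proof.

For $k\geq0$ and $n\geq1$, put
\[ \sigma_k^{i\infty}(n)=\sum_{d|n}(-1)^d d^k,\qquad \sigma_k^0(n)=\sum_{\substack{d|n\\ n/d\ {\rm odd}}}d^k . \]
Put also $\sigma_k^{i\infty}(0)=(1-2^{k+1})B_{k+1}/(2k+2)$, where $B_k$ is the $k$th Bernoulli number. The convolutions in question are
\[ \rho^{i\infty}_{r,s}(n)=\sum_{m=0}^{n}\sigma_r^{i\infty}(m)\sigma_s^{i\infty}(n-m),\qquad
\rho^{0}_{r,s}(n)=\sum_{m=1}^{n-1}\sigma_r^{0}(m)\sigma_s^{0}(n-m). \]

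\begin{theorem}[Tasaka]\label{thm1}
Let $s\geq2$ be an integer. There is exactly one tuple of rational numbers $\mu_s(2),\ldots,\mu_s(s)$ for which
\begin{align*}
r_{8s}(n)&=(-1)^n\frac{2^{4s}}{(4s-2)!}\sum_{l=2}^s\mu_s(l)\binom{4s-2}{2l-1}\rho^{i\infty}_{4s-2l-1,2l-1}(n) &&(n\geq0),\\
t_{8s}(n-s)&=\frac{1}{(4s-2)!}\sum_{l=2}^s\mu_s(l)\binom{4s-2}{2l-1}\rho^{0}_{4s-2l-1,2l-1}(n) &&(n\geq s).
\end{align*}
\end{theorem}

To pass to generating functions, let $q=e^{2\pi i\tau}$ with $\tau$ in the upper half-plane, and set
\[ \theta(\tau)=\sum_{m\in\Z}q^{m^2},\qquad T(\tau)=q^{1/8}\sum_{m\geq0}q^{m(m+1)/2}. \]
Thus $\theta^{8s}=\sum_{n\geq0}r_{8s}(n)q^n$ and $T^{8s}=\sum_{n\geq s}t_{8s}(n-s)q^n$. For even $k\geq4$, the divisor sums above are the coefficients of two Eisenstein series of weight $k$ on $\Gamma_0(2)$, namely
\[ G_k^{i\infty}(\tau)=\frac{1}{2^k(k-1)!}\sum_{n\geq0}\sigma_{k-1}^{i\infty}(n)q^n,\qquad
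G_k^{0}(\tau)=\frac{1}{(k-1)!}\sum_{n\geq1}\sigma_{k-1}^{0}(n)q^n . \]
In these terms Theorem \ref{thm1} reads as follows.

\begin{theorem}[Tasaka]\label{thm2}
Let $s\geq2$ be an integer. There is exactly one tuple of rational numbers $\mu_s(2),\ldots,\mu_s(s)$ for which
\begin{align}
\label{theta}
\theta(\tau)^{8s}&=2^{8s}\sum_{l=2}^s\mu_s(l)\,G_{2l}^{i\infty}(\tau+\tfrac12)\,G_{4s-2l}^{i\infty}(\tau+\tfrac12),\\
\label{tri}
T(\tau)^{8s}&=\sum_{l=2}^s\mu_s(l)\,G_{2l}^{0}(\tau)\,G_{4s-2l}^{0}(\tau).
\end{align}
\end{theorem}

For instance, $T^{16}=36(G_4^0)^2$ and $T^{24}=420\,G_4^0G_8^0-200(G_6^0)^2$. As in \cite{t}, both theorems are deduced from a basis theorem. Let $S_k^{\Q}(2)$ denote the space of cusp forms of weight $k$ on $\Gamma_0(2)$ whose Fourier coefficients are rational.

\begin{theorem}[Tasaka]\label{thm3}
Let $k\geq4$ be even. The forms
\begin{equation}\label{basis}
G_k^0,\qquad G_{2l}^0\,G_{k-2l}^0\quad(2\leq l\leq[k/4])
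\end{equation}
are a basis of the $\Q$-vector space of modular forms of weight $k$ on $\Gamma_0(2)$ with rational Fourier coefficients and constant term $0$. This space equals $\Q\cdot G_k^0\oplus S_k^{\Q}(2)$.
\end{theorem}

The proof in \cite{t}, which is the only earlier one we know, shows that the forms \eqref{basis} \emph{span}. It starts from the theorem of Imamo\={g}lu and Kohnen \cite{ik} that the mixed products $G_{2l}^0G_{k-2l}^{i\infty}$ span the cusp forms, which rests on the Rankin--Selberg method and Eichler--Shimura theory. It then converts the mixed products into the forms \eqref{basis}, using a theorem of Kaneko and Tasaka \cite{kt} on formal double zeta values and the double shuffle relations for regularized double Eisenstein series. Among related results, Kina \cite{k} proved an independence theorem for products of level $4$, also by the Rankin--Selberg method and periods. Bachmann and van Ittersum \cite{bi} recently proved the spanning theorem of level $1$ in an elementary way, by reducing the Laurent coefficients of $\wp$ modulo $2$, and they raised the question of elementary proofs in higher level.

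We show instead that the forms \eqref{basis} are \emph{linearly independent}, and we use none of these results. A linear relation among the products is encoded by a polynomial $P$. Placing a copy of $P$ on every Farey interval with odd denominators gives a function $\Phi$ on $[0,1]$, and the relation says that all equally spaced Riemann sums of $\Phi$ vanish. This forces $\Phi=0$. But at the points $j/(2j+1)$ only one copy of $P$ contributes to $\Phi$, so $P=0$.

The ingredients of this argument have precedents. The link between the solutions of $ax+by=n$ and the continued fractions of the numbers $j/n$ goes back to Heilbronn \cite{h}, and Manin \cite{m} applied it to coefficients of cusp forms. Functions similar to $\Phi$ occur in the work of Zagier \cite{z} and Bengoechea \cite{b} on Eichler integrals, and as the L\'evy functions of Manin and Marcolli \cite{mm}. Proposition \ref{riemann} is a special case of a uniqueness theorem of Ching and Chui \cite{chch}, and we include a proof. We have not seen these ideas combined to prove the independence of products of Eisenstein series.

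Section 2 lists the three classical facts that we quote and derives Theorems \ref{thm1} and \ref{thm2} from Theorem \ref{thm3}, following \cite{t}. Section 3 reduces Theorem \ref{thm3} to a statement about convolution sums. That statement is proved in section 4, where no modular forms appear.

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

Apart from basic Fourier analysis, we take only the following for granted.
\begin{enumerate}[(A)]
\item For even $k\geq4$, the series
\[ G_k(\tau)=\frac{1}{(k-1)!}\Bigl(-\frac{B_k}{2k}+\sum_{a,x\geq1}a^{k-1}q^{ax}\Bigr) \]
is a modular form of weight $k$ on ${\rm SL}_2(\Z)$, and $B_k\neq0$ \cite[\S1.1]{ds}.
\item The group $\Gamma_0(2)$ has the two cusps $i\infty$ and $0$. For even $k\geq4$, its space of modular forms of weight $k$ has dimension $[k/4]+1$ \cite[Chapter 3]{ds}.
\item The formulas of Jacobi and Legendre hold: $r_8(n)=16(-1)^n\sigma_3^{i\infty}(n)$ for $n\geq0$, and $t_8(n-1)=\sigma_3^0(n)$ for $n\geq1$ (see \cite[Chapter XX]{hw} and \cite{orw}). Equivalently,
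\[ \theta(\tau)^8=2^8\cdot6\,G_4^{i\infty}(\tau+\tfrac12),\qquad T(\tau)^8=6\,G_4^0(\tau). \]
\end{enumerate}

A comparison of coefficients gives
\[ G_k^0(\tau)=G_k(\tau)-G_k(2\tau),\qquad G_k^{i\infty}(\tau)=G_k(2\tau)-2^{-k}G_k(\tau), \]
so both series are modular on $\Gamma_0(2)$ by (A). For $f$ of even weight $k$, put $(Wf)(\tau)=(2\tau)^{-k}f(-1/(2\tau))$. The operator $W$ is a linear involution in each weight, and $W(fg)=Wf\cdot Wg$. From $G_k(-1/\tau)=\tau^kG_k(\tau)$ we get
\begin{equation}\label{fricke}
WG_k^0=G_k^{i\infty}.
\end{equation}

Assume Theorem \ref{thm3}, and let $s\geq2$. Then $T^{8s}=(6G_4^0)^s$ is a unique rational combination of the forms \eqref{basis} with $k=4s$. The products in \eqref{basis} and $T^{8s}$ are $O(q^2)$, whereas $G_{4s}^0$ has a nonzero coefficient of $q$. Hence $G_{4s}^0$ does not occur, and \eqref{tri} holds for exactly one tuple $(\mu_s(l))$.

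By \eqref{fricke} and (C), we have $2^{8s}(WT^{8s})(\tau+\frac12)=\theta(\tau)^{8s}$. So applying $W$, replacing $\tau$ by $\tau+\frac12$ and multiplying by $2^{8s}$ turns \eqref{tri} into \eqref{theta}. These steps are reversible, so the two identities are equivalent. This proves Theorem \ref{thm2}.

Since
\[ \frac{1}{(2l-1)!\,(4s-2l-1)!}=\frac{1}{(4s-2)!}\binom{4s-2}{2l-1}, \]
the coefficients of $q^n$ in \eqref{theta} and \eqref{tri} give the two formulas of Theorem \ref{thm1}. Conversely, the first of these formulas, taken for all $n\geq0$, is \eqref{theta}, and therefore determines the $\mu_s(l)$. \qed

\section{Convolution sums and the proof of Theorem \ref{thm3}}

For a polynomial $P\in\C[X,Y]$ and an integer $n\geq1$, put
\[ C_P(n)=\sum_{\substack{ax+by=n\\ x,y\ {\rm odd}}}P(a,b), \]
where $a,b,x,y$ run over positive integers. The following will be proved in section 4.

\begin{theorem}\label{thm4}
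Let $P$ be homogeneous, symmetric in $X$ and $Y$, and divisible by $X^3Y^3$. If $C_P(n)=0$ for all $n\geq1$, then $P=0$.
\end{theorem}

Granting this, we prove Theorem \ref{thm3}. Suppose that
\[ \lambda\,G_k^0+\sum_{l=2}^{[k/4]}\lambda_l\,G_{2l}^0G_{k-2l}^0=0\qquad(\lambda,\lambda_l\in\C). \]
The coefficient of $q$ shows that $\lambda=0$. Since $(r-1)!\,G_r^0$ is the sum of $a^{r-1}q^{ax}$ over all $a\geq1$ and odd $x\geq1$, the remaining sum equals $\sum_{n\geq1}C_P(n)q^n$ with
\[ P=\sum_{l=2}^{[k/4]}\lambda_l\,\frac{X^{2l-1}Y^{k-2l-1}+X^{k-2l-1}Y^{2l-1}}{2\,(2l-1)!\,(k-2l-1)!}. \]
Here $3\leq2l-1\leq k-2l-1$. So Theorem \ref{thm4} gives $P=0$, and, as different $l$ involve different monomials, every $\lambda_l$ is $0$.

Thus \eqref{basis} consists of $[k/4]$ linearly independent forms with constant term $0$. By (A) and (B), the forms of weight $k$ on $\Gamma_0(2)$ with constant term $0$ make up a complex vector space of dimension $[k/4]$. Hence \eqref{basis} is a basis of it. If a form in this space has rational Fourier coefficients, then its coordinates are the unique solution of a system of linear equations over $\Q$, so they are rational. This proves the first assertion.

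For the second, the space in question clearly contains $G_k^0$ and $S_k^{\Q}(2)$. A form $f$ vanishes at the cusp $0$ exactly when $Wf$ has constant term $0$. By \eqref{fricke}, the constant term of $Wf$ is rational for every $f$ in \eqref{basis}, and it is nonzero for $f=G_k^0$. So $G_k^0$ is not a cusp form, and every form in \eqref{basis} differs from a rational multiple of $G_k^0$ by an element of $S_k^{\Q}(2)$. \qed

\section{Farey intervals and Riemann sums}

It remains to prove Theorem \ref{thm4}. We begin with the uniqueness statement for Riemann sums.

\begin{proposition}\label{riemann}
Let $f:\R\to\C$ be continuous, even and of period $1$, with Fourier coefficients $c_m=O(m^{-2})$. If $\sum_{j=0}^{n-1}f(j/n)=0$ for all $n\geq1$, then $f=0$.
\end{proposition}

\begin{proof}
The Fourier series of $f$ converges absolutely to $f$, and $c_{-m}=c_m$. Averaging it over the points $j/n$ gives
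\[ c_0+2\sum_{h\geq1}c_{hn}=0\qquad(n\geq1). \]
The sum over $h$ is $O(n^{-2})$, so $c_0=0$. Put $M=\sup_{m\geq1}m^2|c_m|<\infty$. For every $n\geq1$ we now have
\[ n^2|c_n|\leq n^2\sum_{h\geq2}|c_{hn}|\leq M\sum_{h\geq2}\frac1{h^2}\leq\frac23M . \]
Hence $M\leq\frac23M$, so $M=0$ and $f=0$.
\end{proof}

By an \emph{odd Farey interval} we mean an interval
\[ I=\Bigl[\frac ux,\frac vy\Bigr]\subset[0,1],\qquad vx-uy=1, \]
where $u,v$ are integers and $x,y$ are odd positive integers. Its length is $1/(xy)$, and $x,y$ are coprime. Conversely, each ordered pair $(x,y)$ of coprime odd positive integers belongs to exactly one such interval. Indeed, $u$ must be the solution of $uy\equiv-1\pmod x$ with $0\leq u<x$, and then $v=(1+uy)/x$ is at most $y$.

For each such $I$, the substitutions
\begin{equation}\label{subst}
(a,b)=(vn-yj,\ xj-un),\qquad (n,j)=(ax+by,\ au+bv)
\end{equation}
are mutually inverse bijections of $\Z^2$. When $n\geq1$, the first formula shows that
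\begin{equation}\label{inside}
\frac ux<\frac jn<\frac vy\quad\Longleftrightarrow\quad a\geq1\ \mbox{and}\ b\geq1 .
\end{equation}

From now on, $P$ is symmetric, homogeneous of degree $w$, and divisible by $X^3Y^3$. We write $C_P^*(n)$ for the part of the sum $C_P(n)$ in which $\gcd(x,y)=1$.

\begin{definition}
For an odd Farey interval $I=[u/x,v/y]$ and $0\leq t\leq1$, let
\[ \varphi_I(t)=\begin{cases}P(v-yt,\ xt-u)&(t\in I),\\ 0&(t\notin I).\end{cases} \]
Let $\Phi(t)=\sum_I\varphi_I(t)$, the sum being taken over all odd Farey intervals.
\end{definition}

\noindent
Because $X^3Y^3$ divides $P$, both $\varphi_I$ and $\varphi_I'$ vanish at the endpoints of $I$.

\begin{proposition}\label{phi}
The function $\Phi$ has the following properties.
\begin{enumerate}[(i)]
\item It is continuous, and $\int_0^1\Phi(t)e^{-2\pi imt}\,dt=O(m^{-2})$ for integers $m\neq0$.
\item $\Phi(1-t)=\Phi(t)$.
\item $n^w\sum_{j=0}^{n-1}\Phi(j/n)=C_P^*(n)$ for all $n\geq1$.
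\item $(2j+1)^w\,\Phi\bigl(j/(2j+1)\bigr)=P(j+1,j)$ for all $j\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) On $I$, the variable $z=y(xt-u)$ runs through $[0,1]$, with $1-z=x(v-yt)$ and $dz/dt=xy$. A monomial $X^\alpha Y^\beta$ of $P$ contributes to $\varphi_I$ a fixed multiple of
\[ x^{-\alpha}y^{-\beta}(1-z)^\alpha z^\beta\qquad(\alpha,\beta\geq3). \]
Hence there is a constant $K$, depending only on $P$, such that
\[ |\varphi_I|\leq\frac{K}{(xy)^3},\qquad|\varphi_I''|\leq\frac{K}{xy}\qquad\mbox{on }I. \]
By the first bound, the series for $\Phi$ converges absolutely and uniformly, so $\Phi$ is continuous. By the second bound and two integrations by parts,
\[ \Bigl|\int_I\varphi_I(t)e^{-2\pi imt}\,dt\Bigr|\leq\frac{1}{4\pi^2m^2}\int_I|\varphi_I''(t)|\,dt\leq\frac{K}{4\pi^2m^2\,(xy)^2}. \]
Summing over the pairs $(x,y)$ gives (i).

(ii) The reflection $t\mapsto1-t$ permutes the odd Farey intervals, taking $I$ to $J=[(y-v)/y,\,(x-u)/x]$. For $t\in I$ we have $\varphi_J(1-t)=P(xt-u,\,v-yt)$, which equals $\varphi_I(t)$ because $P$ is symmetric.

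(iii) Fix $I$ and $n$. By \eqref{subst} and \eqref{inside}, the integers $j$ with $j/n$ in the interior of $I$ correspond bijectively to the solutions of $ax+by=n$ in positive integers $a,b$. For such $j$, homogeneity gives $n^w\varphi_I(j/n)=P(a,b)$. Therefore
\[ n^w\sum_{j=0}^{n-1}\varphi_I(j/n)=\sum_{\substack{a,b\geq1\\ ax+by=n}}P(a,b). \]
Now sum over $I$, that is, over the coprime pairs of odd positive integers $(x,y)$.

(iv) Let $n=2j+1$, and suppose that $j/n$ lies in the interior of $I$. By \eqref{subst} and \eqref{inside},
\[ 1=n-2j=a(x-2u)+b(y-2v)\qquad\mbox{with }a,b\geq1. \]
The integers $x-2u$ and $y-2v$ are odd, hence nonzero, so this equation forces them to have opposite signs. This means that $1/2$ also lies in the interior of $I$. Applying \eqref{subst} and \eqref{inside} to the fraction $1/2$, we get $2=a'x+b'y$ with $a',b'\geq1$. Thus $x=y=1$ and $I=[0,1]$. It follows that $n^w\Phi(j/n)=n^w\varphi_{[0,1]}(j/n)=P(j+1,j)$.
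\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Sorting the terms of $C_P(n)$ by $g=\gcd(x,y)$, we find
\[ C_P(n)=\sum_{\substack{g|n\\ g\ {\rm odd}}}C_P^*(n/g). \]
Since the left side is always $0$, induction on $n$ gives $C_P^*(n)=0$ for all $n$. By parts (i)--(iii) of Proposition \ref{phi}, the function $\Phi$ extends to a function of period $1$ that satisfies the hypotheses of Proposition \ref{riemann}. Hence $\Phi=0$. By part (iv), the polynomial $P(X,1)$ then vanishes at $X=1+1/j$ for every $j\geq1$, so it is identically zero. As $P$ is homogeneous, $P=0$.
\end{proof}

\end{document}
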